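\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{remark}
\newtheorem{notation}[lemma]{Notation}

\title[Valence under bounds on the Schwarzian derivative]{Valence under bounds on the Schwarzian derivative and a Sturm theorem in the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

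\begin{document}

\begin{abstract}
This paper concerns the number of times that a function in the unit disc can take one value when its Schwarzian derivative $Sf$ is large but controlled.

We first determine the order of growth of the maximal valence in the classes $|Sf|\leq C$ and $|Sf|\leq C(1-|z|^2)^{-1}$, a problem raised by Chuaqui, Duren and Osgood. It is $\sqrt C$ in the first class and $C$ in the second. In the first class our upper and lower bounds differ asymptotically by a factor less than $1.38$.

We then prove an analogue of Sturm's theorem: the number of zeros of a solution of $u''+pu=0$ is bounded linearly by the length of the unit circle in the flat metric $|p|^{1/2}|dz|$. The valence bounds are also extended to minimal surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a locally univalent meromorphic function in the unit disc $\D$. Its Schwarzian derivative
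\[Sf=\Big(\frac{f''}{f'}\Big)'-\frac12\Big(\frac{f''}{f'}\Big)^2=2p\]
is holomorphic, and $f$ is a quotient of two independent solutions of
\begin{equation}\label{eq:ode}
u''+p(z)u=0.
\end{equation}
The \emph{valence} $\val f=\sup_a\#f^{-1}(a)$ is therefore the supremum of the number of zeros of a non-trivial solution of \eqref{eq:ode}.

Conditions on $Sf$ which make the valence equal to one, or finite, go back to Nehari (1949), Hille (1949), Pokornyi (1951), Schwarz (1955) and Gehring \& Pommerenke (1984), see \cite{Nehari,Hille,Pokornyi,Schwarz,GP}. For later work on finiteness and separation of zeros see \cite{CS,CDOS,CGHR,GR}. The basic one is Nehari's condition
\begin{equation}\label{eq:nehari}
(1-|z|^2)^2|Sf(z)|\leq 2.
\end{equation}
If it holds everywhere, then $f$ is univalent. If it holds near the unit circle, then $f$ has finite valence. Much less is known about how large this finite number can be. For $0\leq\alpha<2$ put
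\[V_\alpha(C)=\sup\big\{\val f\ :\ |Sf(z)|\leq C(1-|z|^2)^{-\alpha}\ \text{in }\D\big\}.\]
M.~Chuaqui, P.~Duren and B.~Osgood \cite{CDO1} asked for sharp bounds on $V_0(C)$ and $V_1(C)$. In \cite{CDO2} they proved
\[\tfrac{1}{\pi}\sqrt{2C}-1\leq V_0(C)=O(C),\qquad V_1(C)=O(C\log C),\]
the lower bound coming from the tangent function, and they left the true order of magnitude open.

\bigskip
In the first part of the paper we determine it. Let $j_0=2.4048\ldots$ be the first positive zero of the Bessel function $J_0$. We show (Theorems~\ref{thm:bounded} and~\ref{thm:alpha}) that
\[\tfrac{1}{j_0}\sqrt{2C}-1\leq V_0(C)\leq\tfrac47\sqrt{2C+1}+\tfrac23,\qquad
\tfrac{e}{j_0^2}\,C-8\leq V_1(C)\leq 6C\]
for $C>2$, and that $V_\alpha(C)$ is of order $C^{1/(2-\alpha)}$ for every $\alpha$. Since $j_0<\pi$, the tangent is not extremal even asymptotically. The exact leading constants are not determined here.

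The upper bounds in \cite{CDO2} come from packing zeros which are known to be far apart. We count zeros by the argument principle instead, and use their separation only in the region where \eqref{eq:nehari} holds. Bounding the variation of argument of a solution by the coefficients of the equation is an idea of M.~Voorhoeve \cite{Voorhoeve}, developed by D.~Novikov and S.~Yakovenko \cite{Yakovenko,NY}. Their general estimates would give $V_0(C)=O(\sqrt C)$ with a larger constant, although this consequence seems not to have been recorded. In \S\,\ref{sec:bounded} we prove a sharper estimate for the second order, which also makes use of the holomorphy of $p$. In \S\,\ref{sec:cover} we deduce that if \eqref{eq:nehari} holds outside of $n\geq1$ hyperbolic discs of radius $R$, then
\[\val f\leq n\,(4+6\cosh R),\]
however large $Sf$ is inside of them (Theorem~\ref{thm:cover}).

The second part deals with bounds that are not radial, and with maps that are not analytic. On a real interval, the number of zeros of a solution of \eqref{eq:ode} with a large positive coefficient is governed by $\int\sqrt p\,dx$. In \S\,\ref{sec:sturm} we prove the following complex counterpart (Theorem~\ref{thm:sturm}):
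\[\val f\leq 1+A\sup_{r<1}\int_{|z|=r}|p|^{1/2}|dz|,\]
with an absolute constant $A$. It is optimal up to this constant for every positive continuous majorant of $|p|$ on the circle (Proposition~\ref{prop:weights}).

Chuaqui, Duren and Osgood also studied the valence of lifts of harmonic mappings to minimal surfaces \cite{CDO0,CDO1,CDO2}. In \S\,\ref{sec:minimal} we show that the orders of growth are the same in that setting (Theorem~\ref{thm:minimal}).

\section{Bounded Schwarzian derivative}\label{sec:bounded}

\begin{notation}
Solutions of \eqref{eq:ode} are always non-trivial, so their zeros are simple. We write $[\arg v]$ for the increment of a continuous argument of a non-vanishing function $v$ along a path. The letter $A$ denotes absolute constants, not necessarily the same ones.
\end{notation}

\begin{theorem}[Bounded Schwarzian derivative]\label{thm:bounded}
For every $C>0$,
\[\Big\lfloor\tfrac{1}{j_0}\sqrt{2C}\Big\rfloor\leq V_0(C)\leq\tfrac47\sqrt{2C+1}+\tfrac23.\]
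\end{theorem}

The two leading coefficients are $0.415\ldots$ and $0.571\ldots$, whereas the tangent gives $0.318\ldots$.

\subsection{Rotation of complex solutions}

The argument of a solution turns arbitrarily fast when the path passes close to a zero. This can be compensated by a bounded function of the logarithmic derivative.

\begin{lemma}\label{lem:rotation}
Let $Q:[t_0,t_1]\to\C$ be continuous, $|Q|\leq\kappa^2$ with $\kappa>0$, and let $v$ be a complex solution of $v''+Qv=0$ without zeros on $[t_0,t_1]$. Then
\begin{equation}\label{eq:rotation}
[\arg v]\leq\int_{t_0}^{t_1}\Big(\frac{8\kappa}{7}+\frac{\Re Q}{3\kappa}\Big)dt+\pi\leq\tfrac32\kappa\,(t_1-t_0)+\pi.
\end{equation}
The term $\pi$ can be omitted if $v'/v$ has the same value at both endpoints.
\end{lemma}

\begin{proof}
After rescaling $t$ we may assume $\kappa=1$. The function $w=v'/v=x+iy$ satisfies $w'=-Q-w^2$. Put $a=\frac34$ and
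\[\Lambda=\arg\big(x+i(a+\max\{y,0\})\big)\in(0,\pi),\qquad \Theta=\arg v+\Lambda.\]
The function $\Theta$ is Lipschitz, so it suffices to show that
\begin{equation}\label{eq:theta}
\Theta'\leq\tfrac87+\tfrac13\Re Q\qquad\text{almost everywhere}.
\end{equation}
We claim that for almost every $t$ there is $\eta\in\C$ with
\begin{equation}\label{eq:eta}
\Theta'\leq a-a^2\Re\eta+\Re(Q\eta),\qquad \Re\eta\geq a|\eta|^2.
\end{equation}
On the set $\{y>0\}$, the function $\Theta$ is an argument of $v'+iav$. Hence
\[\Theta'=\Im\frac{-Q+iaw}{w+ia}=a+\Im\frac{a^2-Q}{w+ia},\]
and we take $\eta=i/(w+ia)$, for which $\Re\eta=(y+a)|\eta|^2$. On the set $\{y\leq0\}$ we have $\Lambda=\arg(x+ia)$, and the derivatives of these two functions agree almost everywhere on this set. Take $\eta=a/(x^2+a^2)\in(0,1/a]$. Then
\[\Theta'=y-\eta x'=y+\eta(\Re Q+x^2-y^2)\leq\eta x^2+\eta\Re Q,\qquad \eta x^2=a-a^2\eta.\]
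This proves \eqref{eq:eta}.

Now let $d=|\eta-\frac13|$. The second inequality in \eqref{eq:eta} gives $d^2\leq\frac23\Re\eta+\frac19$. Since $|Q|\leq1$, the first one gives
\[\Theta'-\tfrac13\Re Q\leq\tfrac34-\tfrac9{16}\big(\tfrac32d^2-\tfrac16\big)+d
=\tfrac{27}{32}+d-\tfrac{27}{32}d^2\leq\tfrac{27}{32}+\tfrac{8}{27}<\tfrac87,\]
which is \eqref{eq:theta}.
\end{proof}

We shall apply the lemma on circles. If $u$ solves \eqref{eq:ode} and $z=re^{it}$, then
\begin{equation}\label{eq:circle}
v(t)=e^{-it/2}u(z)\qquad\text{satisfies}\qquad v''+Qv=0,\quad Q=\tfrac14-z^2p(z).
\end{equation}

\subsection{Bessel functions}

The zeros of the tangent lie on a diameter. One gets more zeros by placing them along the boundary.

\begin{lemma}\label{lem:bessel}
For every integer $k\geq2$, the equation \eqref{eq:ode} with
\begin{equation}\label{eq:pk}
p=p_k=\tfrac14k^2j_0^2\,z^{k-2}
\end{equation}
has a solution with at least $k$ zeros in $\D$.
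\end{lemma}

\begin{proof}
The solution with $u(0)=1$, $u'(0)=0$ is an entire function of $z^k$. On the positive axis it is a constant multiple of $x^{1/2}J_{-1/k}(j_0x^{k/2})$. The first positive zero of $J_\nu$ is a strictly increasing function of $\nu>-1$ \cite[\S15.6]{Watson}. So $u$ vanishes at some $x_0\in(0,1)$, and hence at all the points $x_0e^{2\pi il/k}$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:bounded}]
We have $|2p_k|\leq C$ in $\D$ whenever $k\leq\sqrt{2C}/j_0$. Together with $V_0\geq1$ this gives the lower bound.

Conversely, let $|p|\leq C/2$, let $u$ be a solution, and choose $r<1$ such that $u\neq0$ on $|z|=r$. Let $N$ be the number of zeros in $|z|<r$. For the function \eqref{eq:circle} on $[0,2\pi]$ we have $[\arg v]=2\pi N-\pi$, and $v'/v$ is periodic. Moreover $|Q|\leq\kappa^2$ with $\kappa=\frac12\sqrt{2C+1}\geq\frac12$. The mean value of $Q$ is $\frac14$, because $z^2p(z)$ is holomorphic and vanishes at the origin. By Lemma~\ref{lem:rotation},
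\[N-\tfrac12\leq\tfrac87\kappa+\tfrac1{12\kappa}\leq\tfrac47\sqrt{2C+1}+\tfrac16.\]
Let $r\to1$.
\end{proof}

\section{Nehari's condition outside of a union of discs}\label{sec:cover}

We equip $\D$ with the hyperbolic metric $2|dz|/(1-|z|^2)$. We denote by $\dist$ its distance and by $B(x,R)$ its open discs.

\begin{definition}
The \emph{exceptional set} of $f$, or of the equation \eqref{eq:ode}, is the set where \eqref{eq:nehari} fails:
\[E=\big\{z\in\D:\ (1-|z|^2)^2|p(z)|>1\big\}.\]
\end{definition}

An automorphism $T$ of $\D$ acts on \eqref{eq:ode} by
\begin{equation}\label{eq:moebius}
u\mapsto(u\circ T)\,(T')^{-1/2},\qquad p\mapsto(p\circ T)\,(T')^2.
\end{equation}
It pulls back both the zeros of $u$ and the exceptional set.

\begin{theorem}[Covering bound]\label{thm:cover}
If $E$ is contained in a union of $n\geq1$ discs $B(x_i,R)$, $R>0$, then
\[\val f\leq n\,(4+6\cosh R).\]
\end{theorem}

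\begin{theorem}[Growing Schwarzian derivative]\label{thm:alpha}
For $0\leq\alpha<2$ and $C>2$,
\[\Big\lfloor\big(\tfrac{C}{27}\big)^{\frac1{2-\alpha}}\Big\rfloor\leq V_\alpha(C)\leq12\,\big(\tfrac C2\big)^{\frac1{2-\alpha}}.\]
For $\alpha=1$ one has
\[\tfrac{e}{j_0^2}\,C-8\leq V_1(C)\leq6C,\qquad \tfrac{e}{j_0^2}=0.470\ldots.\]
\end{theorem}

Throughout this section $X=\{x_1,\ldots,x_n\}$ is a set of distinct points, and
\[\Omega_R=\bigcup_iB(x_i,R),\qquad W_i=\{z\in\D:\ \dist(z,x_i)=\dist(z,X)\}.\]
The \emph{Voronoi cells} $W_i$ are intersections of closed hyperbolic half-planes, so they are convex. We count separately the zeros which are far from $X$ and those which are near to it.

\subsection{Distant zeros}

The first lemma is the core of Nehari's theorem \cite{Nehari}.

\begin{lemma}\label{lem:nehari}
The geodesic segment joining two distinct zeros of a solution of \eqref{eq:ode} meets $E$.
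\end{lemma}

\begin{proof}
By \eqref{eq:moebius} we may assume that the segment is real. Put $x=\tanh t$ and $v(t)=(1-x^2)^{-1/2}u(x)$. Then $v''=(1-q)v$ with $q=(1-x^2)^2p(x)$. If the segment misses $E$, then $|q|\leq1$ on it, and
\[(|v|^2)''=2|v'|^2+2\Re(1-q)\,|v|^2\geq0.\]
A non-negative convex function which vanishes at both endpoints is zero. Thus $u\equiv0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:far}
Let $Z\subset\D$ be a set such that the geodesic segment joining any two distinct points of $Z$ meets $\Omega_R$. If $\sinh R'\geq2\sinh R$, then
\[\#(Z\smallsetminus\Omega_{R'})\leq\tfrac{2\pi}{\sqrt3}\,n\cosh R.\]
\end{lemma}

\begin{proof}
Define $\varphi\in(0,\frac\pi2)$ by $\cos\varphi=\tanh R/\tanh R'$. Then
\[\varphi^2\geq\sin^2\varphi=\frac1{\cosh^2R}\Big(1-\frac{\sinh^2R}{\sinh^2R'}\Big)\geq\frac{3}{4\cosh^2R}.\]
Suppose that two distinct points of $(Z\cap W_i)\smallsetminus\Omega_{R'}$ are seen from $x_i$ under an angle at most $2\varphi$. Use the Klein model centered at $x_i$. In it the geodesics are straight, and $B(x_i,\rho)$ has Euclidean radius $\tanh\rho$. The coordinates of the two points along the bisector of the angle are at least $\tanh R'\cos\varphi=\tanh R$. The same holds on the segment between them, which therefore misses $B(x_i,R)$. This segment lies in $W_i$, where $x_i$ is a nearest point of $X$. So it misses $\Omega_R$, contrary to the assumption.

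Hence each cell contains at most $\pi/\varphi$ points of $Z\smallsetminus\Omega_{R'}$.
\end{proof}

\subsection{Nearby zeros}

\begin{lemma}\label{lem:near}
Let $E\subset\Omega_R$ and let $u$ be a solution of \eqref{eq:ode}. For all but countably many $R'>R$, the number $N$ of zeros of $u$ in $\Omega_{R'}$ satisfies
\[N\leq n\,\big(\tfrac72+\tfrac34\cosh R'\big).\]
\end{lemma}

\begin{proof}
Excluding countably many values of $R'$, we may assume that the circles $\Gamma_i=\partial B(x_i,R')$ avoid the zeros of $u$, that no two of them are tangent, and that no three have a common point. The boundary of $\Omega_{R'}$ is then piecewise smooth. It is the union of the sets $\Gamma_i\cap W_i$, each oriented counterclockwise around $x_i$, and it is disjoint from $E$.

Let $m_i$ be the number of sides of $W_i$. The set $\Gamma_i\cap W_i$ is either the whole circle or a union of at most $m_i$ arcs. Two cells share at most one side, and the adjacency graph of the cells is planar. It has therefore at most $3n$ edges, and $\sum_im_i\leq6n$.

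Parametrize $\Gamma_i$ by $z(t)=T(re^{it})$, where $T$ is an automorphism with $T(0)=x_i$ and $r=\tanh(R'/2)$. By \eqref{eq:moebius} and \eqref{eq:circle}, the function $v(t)=u(z(t))\,z'(t)^{-1/2}$ solves an equation $v''+Qv=0$ in which, on $\Gamma_i\cap W_i$,
\[|Q|\leq\frac14+\frac{r^2}{(1-r^2)^2}=\frac14\cosh^2R'.\]
On an arc of parameter length $\tau$, Lemma~\ref{lem:rotation} gives
\[[\arg u]=[\arg v]+\tfrac12[\arg z']\leq\tfrac34\tau\cosh R'+\pi+\tfrac12[\arg z'],\]
where $\pi$ is omitted if the arc is the whole circle. Since $\Gamma_i$ is a Euclidean circle, $\arg z'$ increases along it, with total increment $2\pi$. Adding over all the arcs, we obtain from the argument principle
\[2\pi N\leq n\cdot\tfrac34\cdot2\pi\cosh R'+6n\pi+n\pi.\qedhere\]
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:cover}]
Given a solution $u$, choose $R'$ as in Lemma~\ref{lem:near} with $2\sinh R<\sinh R'<3\sinh R$. Then $\cosh R'<3\cosh R$. By Lemma~\ref{lem:nehari}, Lemma~\ref{lem:far} applies to the zeros of $u$. Their total number is thus at most
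\[n\Big(\tfrac72+\big(\tfrac94+\tfrac{2\pi}{\sqrt3}\big)\cosh R\Big)\leq n\,(4+6\cosh R).\qedhere\]
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:alpha}]
Put $\delta=(2/C)^{1/(2-\alpha)}<1$. If $|Sf|\leq C(1-|z|^2)^{-\alpha}$, then $E$ lies in the disc $\{1-|z|^2>\delta\}=B(0,R)$, where $\cosh R=\frac2\delta-1$. Theorem~\ref{thm:cover} with $n=1$ gives $\val f\leq12/\delta$, which proves both upper bounds.

For the lower bounds we use \eqref{eq:pk}. If $k\geq3$ and $\alpha>0$, then with $s=1-r^2$,
\begin{equation}\label{eq:sup}
(1-r^2)^\alpha r^{k-2}\leq s^\alpha e^{-(k-2)s/2}\leq\Big(\frac{2\alpha}{e(k-2)}\Big)^\alpha.
\end{equation}
For $k\geq4$ the right side is at most $(4\alpha/e)^\alpha k^{-\alpha}\leq9k^{-\alpha}$. For $k=2,3$, or for $\alpha=0$, the left side is at most $1\leq9k^{-\alpha}$. Hence, for all $k\geq2$,
\[(1-|z|^2)^\alpha|2p_k|\leq\tfrac92j_0^2\,k^{2-\alpha}\leq27k^{2-\alpha},\]
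and Lemma~\ref{lem:bessel} gives the first lower bound. For $\alpha=1$ and $k\geq3$, \eqref{eq:sup} gives
\[(1-|z|^2)|2p_k|\leq\frac{j_0^2}{e}\cdot\frac{k^2}{k-2}\leq\frac{j_0^2}{e}(k+6).\]
If $eC/j_0^2\geq9$, take $k=\lfloor eC/j_0^2\rfloor-6$. Otherwise the second lower bound is trivial.
\end{proof}

\begin{remark}
The exceptional set of $p_k$ lies in $B(0,R)$ with $\cosh R=kj_0$, and this disc can be covered by $O(k)$ discs of radius $1$. So Theorem~\ref{thm:cover} has the right order of growth both in $R$ and in $n$.
\end{remark}

\section{Zeros and flat length}\label{sec:sturm}

\begin{definition}
The \emph{flat length} of the unit circle for the quadratic differential $p(z)\,dz^2$ is
\[L(p)=\sup_{r<1}\int_{|z|=r}|p(z)|^{1/2}|dz|.\]
It is finite exactly when $p$ belongs to the Hardy space $H^{1/2}$.
\end{definition}

\begin{theorem}[Sturm theorem in the disc]\label{thm:sturm}
Every solution of \eqref{eq:ode} has at most $1+A\,L(p)$ zeros in $\D$, where $A$ is an absolute constant.
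\end{theorem}

\begin{proof}
We may assume $L(p)<\infty$. If $E$ is empty, there is at most one zero by Lemma~\ref{lem:nehari}. Otherwise let $X\subset E$ be a finite set whose points are at mutual distances at least $1$. We show that $\#X\leq A\,L(p)$. It will follow that $X$ can be chosen maximal. Then $E\subset\Omega_1$, and Theorem~\ref{thm:cover} bounds the number of zeros by $14\,\#X$.

For $|\zeta|=1$ put
\[S(\zeta)=\{z\in\D:\ |z-\zeta|<2(1-|z|)\},\qquad M(\zeta)=\sup_{S(\zeta)}|p|^{1/2}.\]
The maximal theorem of Hardy and Littlewood for $H^{1/2}$ (see \cite[Ch.~II, \S3]{Garnett}) states that $\int M(\zeta)|d\zeta|\leq A\,L(p)$. For each $x\in\D$, the set $\{\zeta:x\in S(\zeta)\}$ has length at least $1-|x|$. Therefore
\begin{equation}\label{eq:count}
\#X\leq\int_{|\zeta|=1}\ \sum_{x\in X\cap S(\zeta)}\frac{1}{1-|x|}\ |d\zeta|.
\end{equation}
The sets $S(\zeta)\cap\{2^{-l-1}<1-|z|\leq2^{-l}\}$, $l\geq0$, have uniformly bounded hyperbolic diameters, so each contains a bounded number of points of $X$. By comparison with a geometric series, the sum in \eqref{eq:count} is at most $A$ times its largest term. But for $x\in E\cap S(\zeta)$,
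\[\frac1{1-|x|}\leq\frac{2}{1-|x|^2}<2|p(x)|^{1/2}\leq2M(\zeta).\]
Hence $\#X\leq A\int M(\zeta)|d\zeta|\leq A\,L(p)$.
\end{proof}

Rescaling Theorems~\ref{thm:bounded} and~\ref{thm:sturm} gives estimates in the plane with no exceptional set of radii.

\begin{corollary}
If $p$ is entire, then for every $r>0$ the number of zeros of a solution of \eqref{eq:ode} in $|z|<r$ is bounded by each of
\[1+A\int_{|z|=r}|p|^{1/2}|dz|\qquad\text{and}\qquad\tfrac23+\tfrac47\Big(1+4r^2\max_{|z|=r}|p|\Big)^{1/2}.\]
\end{corollary}

\begin{example}[Hille \cite{Hille}]
For $\gamma>0$, the function $p=(1+\gamma^2)(1-z^2)^{-2}$ belongs to $H^s$ for all $s<\frac12$. The solution $(1-z^2)^{1/2}\sin(\gamma\operatorname{artanh}z)$ has infinitely many zeros. So the exponent $\frac12$ in Theorem~\ref{thm:sturm} cannot be lowered.
\end{example}

The flat length is also the right quantity for each continuous distribution of $|p|$ along the circle.

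\begin{proposition}\label{prop:weights}
Let $\psi$ be a positive continuous function on the unit circle. Let $N(\lambda)$ be the maximal number of zeros in $\D$ of a solution of \eqref{eq:ode}, over all $p$ holomorphic on $\overline\D$ with $|p|^{1/2}\leq\lambda\psi$ on the circle. Then
\[\frac1{\pi j_0}\int\psi\,|d\zeta|\leq\liminf_{\lambda\to\infty}\frac{N(\lambda)}{\lambda}\leq\limsup_{\lambda\to\infty}\frac{N(\lambda)}{\lambda}\leq A\int\psi\,|d\zeta|.\]
\end{proposition}

\begin{proof}
The upper bound is Theorem~\ref{thm:sturm}. For the lower one, let $\mu$ be the mean value of $\psi$, and fix $0<\epsilon<1$. A Blaschke product $b$ with zeros $a_1,\ldots,a_d$ satisfies
\[|b'(\zeta)|=\sum_{l}\frac{1-|a_l|^2}{|\zeta-a_l|^2},\qquad|\zeta|=1.\]
Approximate $\psi/\mu$ uniformly by its Poisson integral on a smaller circle, and then the probability measure $\psi|d\zeta|/2\pi\mu$ by a sum of equal point masses. This gives a Blaschke product $b$ of some degree $d$ with $|b'|\leq(1+\epsilon)\,d\,\psi/\mu$ on the circle.

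Put $j=j_0+\epsilon$ and $g(w)=J_0(j\sqrt w)$. This entire function satisfies $wg''+g'+\frac14j^2g=0$. As the second positive zero of $J_0$ exceeds $5$, it has exactly one zero in $\D$ and none on the circle. For $k\geq2$ let
\[p=\tfrac14j^2k^2\,(b')^2\,b^{k-2},\qquad u_0=g(b^k).\]
Then $u_0$ has $kd$ zeros in $\D$, counted with multiplicity, and $|u_0|$ is bounded below on the circle independently of $k$. Differentiation gives
\[u_0''+pu_0=\rho,\qquad\rho=k\,b^{k-2}\big(bb''-(b')^2\big)\,g'(b^k).\]
By the Schwarz--Pick lemma, $|b(z)|\leq e^{-c(1-|z|)}$ for some $c>0$. So, uniformly in $|\zeta|=1$ as $k\to\infty$,
\[\int_0^1(1-s)|p(s\zeta)|\,ds=O(1),\qquad\int_0^1(1-s)|\rho(s\zeta)|\,ds=O(1/k).\]
Let $u$ be the solution of \eqref{eq:ode} with the same initial data at $0$ as $u_0$. The difference $h=u-u_0$ satisfies
\[|h(r\zeta)|\leq\int_0^r(1-s)\big(|\rho|+|p||h|\big)(s\zeta)\,ds,\]
so $h=O(1/k)$ on $\overline\D$ by Gronwall's inequality. By Rouch\'e's theorem, $u$ has $kd$ zeros for large $k$.

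On the circle $|p|^{1/2}=\frac12jk|b'|$. This is at most $\lambda\psi$ for $k=\big\lfloor\frac{2\lambda\mu}{(1+\epsilon)jd}\big\rfloor$. Hence $\liminf N(\lambda)/\lambda\geq\frac{2\mu}{(1+\epsilon)j}$, and we let $\epsilon\to0$.
\end{proof}

\section{Minimal surfaces}\label{sec:minimal}

Let $F:\D\to\R^m$ be a conformal harmonic immersion, with induced metric $e^{2\sigma}|dz|^2$ and Gauss curvature $K\leq0$, so that $e^{2\sigma}|K|=\Delta\sigma$. For $m=3$ these are the Weierstrass--Enneper lifts of harmonic mappings. The valence of $F$ is again $\val F=\sup_a\#F^{-1}(a)$.

\begin{definition}[\cite{CDO0}]
The \emph{Schwarzian derivative} of $F$ is $SF=2(\sigma_{zz}-\sigma_z^2)$. We put
\[\Phi=|SF|+e^{2\sigma}|K|,\qquad E=\{z\in\D:\ (1-|z|^2)^2\Phi(z)>2\}.\]
\end{definition}

For an analytic function $F=f$ one has $\Phi=|Sf|$. Composition of $F$ with an automorphism $T$ replaces $\Phi$ by $(\Phi\circ T)|T'|^2$, and so it pulls back $E$.

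\begin{theorem}[Valence of minimal discs]\label{thm:minimal}
If $E$ is contained in a union of $n\geq1$ hyperbolic discs of radius $R>0$, then $\val F\leq A\,n\cosh R$. In particular, if $\Phi\leq C(1-|z|^2)^{-\alpha}$ with $0\leq\alpha<2$ and $C>2$, then
\[\val F\leq A\,\big(\tfrac C2\big)^{\frac1{2-\alpha}}.\]
The constants $A$ do not depend on $m$.
\end{theorem}

For an orthonormal tangent frame, the Gauss equation of a minimal surface reads $|K|=|\mathrm{II}(e_1,e_1)|^2+|\mathrm{II}(e_1,e_2)|^2$. So the second fundamental form is bounded by $|K|^{1/2}$ on pairs of unit vectors. We use this in both of the following lemmas. For $m=3$ the first one is the argument behind the univalence criterion of \cite{CDO0}.

\begin{lemma}\label{lem:nehariF}
The geodesic segment joining two distinct points of $F^{-1}(a)$ meets $E$.
\end{lemma}

\begin{proof}
The set $F^{-1}(a)$ is discrete. We may assume that the segment is real and has no point of this set in its interior. Let $\ell$ be the arc length of its image, $k$ the curvature of the image, and $r=|F-a|$. Splitting $k$ into its geodesic and normal parts gives $e^{2\sigma}k^2\leq\sigma_y^2+\Delta\sigma$. With $\beta=(1-r_\ell^2)^{1/2}$ we have
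\[r_{\ell\ell}\geq\frac{\beta^2}{r}-k\beta\geq-\tfrac14k^2r.\]
Therefore $U=re^{-\sigma/2}$ satisfies
\begin{align*}
U_{xx}&=e^{3\sigma/2}r_{\ell\ell}-\tfrac12\big(\sigma_{xx}-\tfrac12\sigma_x^2\big)U\\
&\geq-\tfrac12\big(\sigma_{xx}-\tfrac12\sigma_x^2+\tfrac12\sigma_y^2+\tfrac12\Delta\sigma\big)U
=-\tfrac12(\Re SF+\Delta\sigma)\,U\geq-\tfrac12\Phi\,U.
\end{align*}
Put $x=\tanh t$ and $v(t)=(1-x^2)^{-1/2}U(x)$. If the segment misses $E$, then $v''\geq\big(1-\frac12(1-x^2)^2\Phi\big)v\geq0$. This is impossible, since $v$ is positive and tends to zero at both endpoints.
\end{proof}

\begin{lemma}\label{lem:local}
If $\Phi\leq4$ on $|z|\leq\frac12$, then for every $a\in\R^m$,
\[\int_{|z|<1/100}\big|\nabla\log|F-a|\big|\,dx\,dy\leq1.\]
\end{lemma}

\begin{proof}
The function $\omega=\sigma_z$ satisfies
\[|\omega_z-\omega^2|+|\omega_{\bar z}|=\tfrac12|SF|+\tfrac14\Delta\sigma\leq2.\]
Suppose that $|\omega|\geq10$ at a point of $|z|\leq\frac14$, and follow from this point the unit speed curve $z'=\bar\omega/|\omega|$. Along it $|\omega|'\geq|\omega|^2-2\geq\frac12|\omega|^2$. So $|\omega|$ becomes infinite within time $\frac15$, before the curve can leave $|z|<\frac12$. This is absurd. Hence $|\nabla\sigma|=2|\omega|\leq20$ on $|z|\leq\frac14$.

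On this disc, the tangential part of $D^2F$ is bounded by $|\nabla\sigma|e^\sigma$, and its normal part by $e^{2\sigma}|K|^{1/2}\leq2e^\sigma$. Rescale $F$ and $a$ so that $\sigma(0)=0$. On $D=\{|z|\leq\frac1{100}\}$ we get $e^\sigma\leq\frac54$ and $\|DF-DF(0)\|\leq\frac{22}{100}\cdot\frac54<\frac12$. Thus $|F(z)-F(z')|\geq\frac12|z-z'|$ on $D$.

Let $z_*$ minimize $|F-a|$ on $D$. Then
\[|F(z)-a|\geq\tfrac12|F(z)-F(z_*)|\geq\tfrac14|z-z_*|,\qquad z\in D.\]
So $\big|\nabla\log|F-a|\big|\leq5/|z-z_*|$, and the integral of the right side over $D$ is at most $\pi/10$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:minimal}]
We keep the notation of \S\,\ref{sec:cover}, and fix $a\in\R^m$. By Lemmas~\ref{lem:nehariF} and~\ref{lem:far}, at most $4n\cosh R$ points of $F^{-1}(a)$ lie outside of $\Omega_{R+2}$. Let $N$ be the number of the remaining ones.

Away from $F^{-1}(a)$, the function $h=\log|F-a|$ satisfies
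\[\Delta h=2e^{2\sigma}\,\frac{|(F-a)^\perp|^2}{|F-a|^4}\geq0,\]
where $\perp$ denotes the normal component. Near a point $z_0\in F^{-1}(a)$ we have $h=\log|z-z_0|+O(1)$. So $h$ is subharmonic, and $\Delta h$ has an atom of mass $2\pi$ at each such point. Let $\chi$ be equal to $1$ on $\Omega_{R+2}$, to $0$ outside of $\Omega_{R+3}$, and to $R+3-\dist(\cdot,X)$ on the shell $G=\Omega_{R+3}\smallsetminus\Omega_{R+2}$. Then
\begin{equation}\label{eq:flux}
2\pi N\leq\int\chi\,\Delta h=-\int\nabla\chi\cdot\nabla h\,dx\,dy\leq\int_G\frac{2|\nabla h|}{1-|z|^2}\,dx\,dy.
\end{equation}
The last integral is unchanged when $h$ and $G$ are pulled back by an automorphism.

Let $\rho_0$ be the hyperbolic radius of $\{|z|<\frac1{100}\}$. Take a maximal $\rho_0$-separated subset of $G$. The discs of radius $\rho_0$ centered at its points cover $G$, and a comparison of areas shows that there are at most $A\,n\cosh R$ of them. Move the center of one such disc to the origin. The disc $|z|\leq\frac12$ has hyperbolic radius $\log3<2$, so it misses $E$, and $\Phi\leq\frac{32}9<4$ on it. By Lemma~\ref{lem:local}, each disc of the cover contributes at most $3$ to \eqref{eq:flux}. Hence $N\leq A\,n\cosh R$.

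The second statement follows with $n=1$, as in the proof of Theorem~\ref{thm:alpha}.
\end{proof}

\end{document}
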